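\documentclass[a4paper]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Zx}{\widehat{\Z}{}^{\times}}
\newcommand{\iso}{\cong}
\newcommand{\pro}[1]{\widehat{\pi_1 #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{clly}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{A short proof of the profinite classification\\ of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilkes determined exactly when the fundamental groups of two closed orientable graph manifolds have isomorphic profinite completions. We give a shorter and more elementary proof of his theorem. His conditions are shown to be sufficient by counting homomorphisms to finite groups, so that no isomorphism need be constructed. They are shown to be necessary by one fixed point argument and a computation in first homology.
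\end{abstract}

\section{Introduction}

The finite quotients of the fundamental group of a 3-manifold, or equivalently its profinite completion, retain much of the topology of the manifold. A 3-manifold is called \emph{profinitely rigid} if this completion determines its fundamental group among those of all compact orientable 3-manifolds. Wilton and Zalesskii \cite{WZ17} proved that the completion recognises the geometry of a closed manifold. Rigidity nevertheless fails for some Sol manifolds, as Funar \cite{Fun13} showed, and for some Seifert fibre spaces, as Hempel \cite{Hem14} showed. Wilkes settled the question first for closed Seifert fibre spaces \cite{Wil17} and then for graph manifolds \cite{Wil18}. The latter result has since been used in the study of knots \cite{Wil19} and in Xu's work on mixed manifolds \cite{Xu25}.

The purpose of this paper is to give a new proof of the theorem on graph manifolds. We state it informally here. The numerical conditions are written out in Theorem \ref{main}.

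\begin{introthm}[Wilkes \cite{Wil18}]\label{introA}
Let $M$ and $N$ be graph manifolds with JSJ graphs $X$ and $Y$. If $\pro M\iso\pro N$, then there is an isomorphism $X\to Y$ under which the groups of corresponding pieces have isomorphic profinite completions. Moreover:
\begin{itemize}
\item If $X$ is not bipartite, then $M$ is profinitely rigid.
\item If $X$ is bipartite, then $\pro M\iso\pro N$ exactly when $M$ and $N$ are homeomorphic or their invariants satisfy an explicit finite system of equations and congruences.
\end{itemize}
Up to homeomorphism, only finitely many graph manifolds $N$ satisfy $\pro N\iso\pro M$.
\end{introthm}

Rigidity refers to all compact orientable 3-manifolds, so the first item needs the following result, which we also reprove.

\begin{introthm}[\cite{Wil18,WZ17}]\label{introB}
Let $M$ be a graph manifold and $N$ a compact orientable 3-manifold with $\pro N\iso\pro M$. Then $\pi_1N$ is the fundamental group of a graph manifold.
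\end{introthm}

The shortest route to Theorem \ref{introA} that we know in the literature has three stages, and we simplify each of them.

First, the JSJ decomposition is recovered from the completion. This is done in \cite[Sections 3--6]{Wil18}, and more briefly and generally by Wilton and Zalesskii \cite{WZ19}, by means of the structure theory of groups acting on profinite trees. We keep the plan of those proofs: tori have fixed points, hence so do fibres, hence so do Seifert pieces. But we replace the structure theory by a direct proof that the fixed set of a subgroup $\Z_\ell$ is a star (Proposition \ref{star}). Edge groups and fibres can then be read off at once.

Second, isomorphisms between the pieces are analysed, using the classification in \cite{Wil17} and its calculations with central extensions. We need only to abelianise the defining relations of a piece (Proposition \ref{local}). The two units attached to each piece, and the parity argument that makes bipartite graphs appear, are due to Wilkes.

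Third, the conditions are shown to be sufficient. This is where our proof differs most. In \cite[Section 10]{Wil18} the action of the absolute Galois group on the profinite fundamental group of the thrice-punctured sphere \cite{Bel80} is used to produce `exotic automorphisms'. These are extended to all 2-orbifolds with boundary and to Seifert fibre spaces, and are then assembled into an isomorphism. We show instead that $\pi_1M$ and $\pi_1N$ have equally many homomorphisms to each finite group. This reduces to the fact that a power map induces an automorphism of the centre of a group algebra (Lemma \ref{classalg}). The price is that we do not exhibit an isomorphism.

The tools in this count are classical. Lemma \ref{classalg} is a form of the Galois invariance of Frobenius's formula; see \cite[Chapter 7]{Ser92}. Formula \eqref{glue} is the gluing law for untwisted Dijkgraaf--Witten invariants \cite{DW90,FQ93}, which Chen \cite{Che12} computed for Seifert fibre spaces. Funar \cite{Fun13} related these invariants to profinite completions. We have not seen them used to prove Theorem \ref{introA}.

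Section \ref{secPrelim} states the results we quote and sets up the invariants of a graph manifold. Section \ref{secFixed} contains the fixed point argument, and Section \ref{secJSJ} applies it to the JSJ decomposition. Theorem \ref{introB} is proved in Section \ref{secOther} and Theorem \ref{introA} in Section \ref{secClass}. A reader concerned only with graph manifolds may omit Section \ref{secOther}.

\begin{cnv}
The following hold throughout.
\begin{itemize}
\item 3-manifolds are compact, connected and orientable. A \emph{graph manifold} is closed and irreducible, has only Seifert fibred JSJ pieces, and is neither Seifert fibred nor a Sol manifold.
\item Subgroups of profinite groups are closed and homomorphisms between them are continuous.
\item $\ell$ is a fixed odd prime and $\Z_\ell$ denotes the $\ell$-adic integers.
\item Edges of a JSJ graph are oriented, and $\bar e$ is the reverse of $e$.
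\item When $M$ and $N$ are compared, a prime marks the data belonging to $N$.
\end{itemize}
\end{cnv}

\section{Preliminaries}\label{secPrelim}

\subsection{Profinite completions}

Apart from textbook material, the classification among graph manifolds rests on three quoted results.

\begin{theorem}[Dixon, Formanek, Poland and Ribes \cite{DFPR82}]\label{DFPR}
Two finitely generated groups with the same finite quotients have isomorphic profinite completions.
\end{theorem}

The hypothesis holds if the two groups have equally many homomorphisms to every finite group $Q$. Indeed, by induction on $|Q|$ they then have equally many surjections onto $Q$.

\begin{theorem}[Herfort and Ribes \cite{HR85}]\label{HR}
A finite subgroup of a free profinite product of finitely many profinite groups is conjugate into one of the factors.
\end{theorem}

\begin{theorem}[Wilton and Zalesskii {\cite[Theorem A]{WZ10}}]\label{efficient}
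Let $M$ be a closed irreducible 3-manifold. The closure in $\pro M$ of each vertex or edge group of the JSJ decomposition is the profinite completion of that group.
\end{theorem}

We also record a property of $\Zh$.

\begin{lem}\label{units}
Let $n,n'$ be non-zero integers and let $\lambda,\mu\in\Zx$ satisfy $n\mu=n'\lambda$. Then $n'=\epsilon n$ and $\mu=\epsilon\lambda$ for some sign $\epsilon$.
\end{lem}
\begin{proof}
The ideal generated by $n\mu=n'\lambda$ has index $|n|=|n'|$, and $\Zh$ is torsion-free.
\end{proof}

\subsection{Invariants of graph manifolds}

See \cite{AFW15,Sco83,Wal67} for the topology in this subsection. Let $M$ be a closed aspherical 3-manifold which is not geometric. Each JSJ piece of $M$ is a cusped hyperbolic manifold, a Seifert fibre space over a hyperbolic orbifold, or the twisted interval bundle over the Klein bottle. As in \cite{Wil18}, pieces of the last two kinds are called \emph{major} and \emph{minor}. No two minor pieces are adjacent, and fibrations on the two sides of a JSJ torus never match. A minor piece has two fibrations. We always use the one over a disc with two cone points of order 2, whose fibre generates the centre of the group.

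Now let $M$ be a graph manifold with JSJ graph $X$ and pieces $M_v$. Removing fibred neighbourhoods of the exceptional fibres from $M_v$ leaves a circle bundle $M_v^\circ$ over a compact surface $\Sigma_v$. Its boundary tori $T_j$ are indexed by a set $J_v$, which consists of the edges leaving $v$ and the exceptional fibres of $M_v$.

\begin{defn}
A \emph{marking} of $M$ consists of an orientation of $M$, a section of each bundle $M_v^\circ\to\Sigma_v$, and an orientation of the fibre on each $T_j$. If $\Sigma_v$ is orientable, the fibre orientations for $j\in J_v$ must come from a single orientation of the fibres of $M_v^\circ$.
\end{defn}

A marking gives a basis $(h_j,x_j)$ of $H_1(T_j)$. Here $h_j$ is the fibre and $x_j$ is the boundary curve of the section, directed so that the basis is positive for the boundary orientation of $M_v^\circ$. Number $J_v$ as $1,\dots,n$. Then $\pi_1M_v^\circ$ is generated by $h,x_1,\dots,x_n$ together with elements $a_i,b_i$ or $u_i$, according as $\Sigma_v$ is orientable or not. The defining relations say that $x_j,a_i,b_i$ commute with $h$, that $u_i$ inverts $h$, and that
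\begin{equation}\label{pres}
x_1\cdots x_n\,[a_1,b_1]\cdots[a_g,b_g]=1\qquad\text{or}\qquad x_1\cdots x_n\,u_1^2\cdots u_g^2=1 .
\end{equation}
The pair $(h,x_j)$ represents $(h_j,x_j)$. In the non-orientable case this can be arranged for every choice of fibre orientations, because sliding one boundary circle round a one-sided loop reverses that circle and no other.

Each $T_j$ carries a distinguished class $m_j$. For an edge $e$ it is the fibre on the other side, $m_e=h_{\bar e}$. For an exceptional fibre it is the meridian. Write
\[ m_j=p_jx_j+q_jh_j,\qquad \tau_v=-\sum_{j\in J_v}\frac{q_j}{p_j}, \]
with meridians directed so that $p_j>0$. For an edge, $p_e$ is the intersection number of the two fibres, so $p_e=p_{\bar e}\ne0$. The number $\tau_v$ is the \emph{total slope} of $M_v$.

A \emph{matching} of graph manifolds $M$ and $N$ is an isomorphism of their JSJ graphs for which $\Sigma_v\iso\Sigma'_v$ at each vertex, together with bijections between the exceptional fibres of corresponding pieces. We use it to identify the graphs and the sets $J_v$ and $J'_v$.

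\begin{lem}\label{homeo}
Suppose that marked graph manifolds $M$ and $N$ have a matching with $p'_j=p_j$, $q'_j\equiv q_j \pmod{p_j}$ and $\tau'_v=\tau_v$ for all $j$ and $v$. Then they are homeomorphic.
\end{lem}
\begin{proof}
Twisting along vertical annuli replaces the $x_j$ by $x_j+n_jh_j$, for any integers $n_j$ with $\sum_{j\in J_v}n_j=0$. So we may assume that $q'_j=q_j$. Take homeomorphisms $M_v^\circ\to N_v^\circ$ preserving the bases $(h_j,x_j)$. They preserve the meridians. They also preserve the gluings, which are determined by the equations $m_e=h_{\bar e}$ and $m_{\bar e}=h_e$.
\end{proof}

\section{Fixed points in profinite graphs}\label{secFixed}

Let a group $\pi$ act on a tree $\mathcal T$ with at least one edge and with finitely many orbits of edges. Inversions are allowed. Colour the vertices $0$ and $1$ so that neighbours have different colours, and let $d_i(e)$ be the end of $e$ of colour $i$. Let $\pi^+$ be the subgroup, of index at most 2, which preserves the colours.

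Let $\Gamma$ be the inverse limit of the finite graphs $U\backslash\mathcal T$, over the finite index normal subgroups $U$ of $\pi$ contained in $\pi^+$. Its vertices and edges form profinite spaces $V$ and $E$, on which $G=\widehat\pi$ acts. Each orbit is the quotient of $G$ by the closure of a stabiliser in $\pi$. Since $\ell$ is odd, every pro-$\ell$ subgroup of $G$ preserves the colours.

For a profinite space $W$, let $C(W)$ be the group of locally constant functions $W\to\F_\ell$. Any such function on a closed subset of $W$ extends to $W$. For $f\in C(V)$ put $\delta f(e)=f(d_1e)-f(d_0e)$. The next two lemmas are special cases of results of Zalesskii and Mel'nikov \cite{ZM89}; see also \cite[Chapter 4]{Rib17}. They have quick direct proofs, the last of which is the transfer argument of Smith theory.

\begin{lem}\label{exact}
The sequence $0\to\F_\ell\to C(V)\xrightarrow{\ \delta\ }C(E)\to0$ is exact. In particular, an edge of $\Gamma$ is determined by its ends.
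\end{lem}
\begin{proof}
The sequence is the direct limit of the augmented cochain complexes of the connected graphs $U\backslash\mathcal T$, so only the surjectivity of $\delta$ is in question. An element $c\in C(E)$ is a $U$-invariant 1-cochain on $\mathcal T$ for some $U$. On the tree we can write $c=\delta f$. For $u\in U$ the function $uf-f$ is constant, and this defines a homomorphism $U\to\F_\ell$. Its kernel has finite index in $\pi$ and fixes $f$, so $f\in C(V)$.

Finally, distinct edges are separated by some $c=\delta f$, so they cannot have the same ends.
\end{proof}

\begin{lem}\label{smith}
\begin{enumerate}[(a)]
\item A subgroup $S\iso\Z_\ell^2$ of $G$ does not act freely on $V$.
\item Let $A\iso\Z_\ell$ be a subgroup of $G$, with fixed sets $V^A$ and $E^A$. If $f\in C(V^A)$ and $\delta f$ vanishes on $E^A$, then $f$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Otherwise $S$ also acts freely on $E$. A free action on a profinite space has a continuous section \cite[Section 5.6]{RZ10}, so $C(V)$ and $C(E)$ are coinduced $S$-modules and have no higher cohomology. Lemma \ref{exact} then gives $H^2(S;\F_\ell)=0$, which is false.

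(b) As $V^A$ is closed in $A\backslash V$, we may extend $f$ to an $A$-invariant element of $C(V)$. The support $W$ of $\delta f$ is clopen and $A$-invariant and misses $E^A$. Every proper subgroup of $A$ lies in $A^\ell$, so $A/A^\ell$ acts freely on $A^\ell\backslash W$. Let $b\in C(E)$ equal $\delta f$ over a clopen fundamental domain for this action, and vanish elsewhere. Then $\delta f=\nu b$, where $\nu=1+a+\dots+a^{\ell-1}$ for a generator $a$ of $A$. By Lemma \ref{exact} we can write $b=\delta k$, and then $f-\nu k$ is constant. On $V^A$ we have $\nu k=\ell k=0$.
\end{proof}

\begin{defn}
A \emph{fibre system} on $\Gamma$ is a family of procyclic, possibly trivial, subgroups $Z_v\le G_v$ of the vertex stabilisers, with $Z_{gv}=gZ_vg^{-1}$, such that:
\begin{enumerate}[(F1)]
\item $Z_v$ fixes every edge at $v$;
\item a subgroup isomorphic to $\Z_\ell$ which fixes two edges at $v$ lies in $Z_v$;
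\item $Z_v\cap Z_w=1$ when $v$ and $w$ are adjacent.
\end{enumerate}
\end{defn}

\begin{prop}\label{star}
Suppose that $\Gamma$ has a fibre system and that $A\iso\Z_\ell$ fixes a vertex. Then $V^A$ is a star: it has a vertex, the \emph{centre}, which is the only one of its colour in $V^A$ and is adjacent to all the others.
\end{prop}
\begin{proof}
Write $V^A=V_0\sqcup V_1$ according to colour, and call $v$ a \emph{hub} if $A\le Z_v$. The hubs form a closed set, because $V$ is a finite union of orbits. Every edge at a hub lies in $E^A$, any other vertex lies on at most one edge of $E^A$, and no two hubs are adjacent. Let $L\subseteq V_0$ be the closed set of neighbours of hubs of colour 1, and put $W=d_1(E^A)\subseteq V_1$.

Let $f\in C(V_0)$ vanish on $L$. The rule $f(d_1e)=f(d_0e)$, for $e\in E^A$, defines $f$ unambiguously on $W$. It is continuous there because $d_1\colon E^A\to W$ is a quotient map. However we now extend $f$ to an element of $C(V^A)$, the result is constant by Lemma \ref{smith}(b).

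It follows that $L$ is empty or equal to $V_0$. In the second case $V_0$ contains no hub, so after exchanging the colours we may assume that $L$ is empty. Then all elements of $C(V_0)$ are constant, and $V_0$ has at most one point. If $V_0$ is empty, then so is $W$; the extension to $V_1$ is then arbitrary, so $V_1$ is a single point. If $V_0$ is a point, take $f=0$. Every extension vanishes, so $W=V_1$.
\end{proof}

\begin{rmk}
Conditions (F2) and (F3) bound the lengths of paths in the fixed subgraph, and one might hope to conclude from this alone that it is path-connected (compare \cite[Lemma 4.2]{Wil18}). Such a bound is not enough in general. The Cantor set, with an edge across each gap, is a profinite tree in which no two edges meet. This is why we argue with the closed set of hubs.
\end{rmk}

\begin{clly}\label{fix}
Suppose that $\Gamma$ has a fibre system and virtually abelian edge stabilisers.
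\begin{enumerate}[(a)]
\item Every subgroup $S\iso\Z_\ell^2$ of $G$ fixes a vertex. Any two distinct vertices fixed by $S$ are adjacent.
\item Let $K\le G$ have a normal subgroup $A\iso\Z_\ell$ which lies in a copy of $\Z_\ell^2$. If $K$ is not virtually abelian, then it fixes exactly one vertex.
\end{enumerate}
\end{clly}
\begin{proof}
(a) By Lemma \ref{smith}(a), some $A\iso\Z_\ell$ in $S$ fixes a vertex. The group $S$ preserves $V^A$ and the colours, so it fixes the centre $v$. If it fixed two other vertices, it would fix two edges at $v$. It would then lie in the procyclic group $Z_v$, by (F2).

(b) By (a), $V^A$ is a star, and $K$ preserves it. Now $K$ stabilises no edge. So the star is not a single edge, $K$ fixes its centre, and $K$ fixes no other vertex.
\end{proof}

\section{Invariance of the JSJ decomposition}\label{secJSJ}

Let $M$ be a graph manifold and $G=\pro M$. In the Bass--Serre tree of the JSJ decomposition each minor vertex has valence two. Erase these vertices, merging the two edges at each into one edge, which is inverted by the group of the minor piece. Let $\Gamma_M$ be the profinite graph that Section \ref{secFixed} associates to the resulting tree.

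By Theorem \ref{efficient}, each vertex stabiliser $G_v$ is the completed group of a major piece. The subgroup $G_e\iso\Zh^2$ fixing both ends of an edge $e$ is the completed group of a JSJ torus. The edges at $v$ form the $G_v$-set $\bigsqcup G_v/G_e$, with one term for each boundary torus of the piece.

Let $Z_v\iso\Zh$ be the closure of the fibre subgroup in $G_v$. It is normal, and $G_v/Z_v$ is the completion $\widehat\Delta$ of the orbifold group $\Delta$ of the base. The group $\Delta$ has a non-abelian free subgroup of finite index. Hence $G_v$ is not virtually soluble and there are infinitely many edges at $v$.

\begin{lem}\label{fibres}
The groups $Z_v$ form a fibre system on $\Gamma_M$. Moreover, every element of $G_v$ which fixes two edges at $v$ lies in $Z_v$.
\end{lem}
\begin{proof}
Condition (F1) holds because $Z_v$ is normal in $G_v$ and lies in each peripheral subgroup. So $\widehat\Delta$ acts on the edges at $v$, with stabilisers $G_e/Z_v\iso\Zh$.

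Suppose that $b\in\widehat\Delta$ fixes two edges. Choose a finite regular cover of the base by an orientable surface $\Sigma$, such that these two edges and some third edge lie in different orbits of $\pro\Sigma$. The orbits correspond to the boundary circles of $\Sigma$, so there are at least three circles, and any two are part of a basis of $H_1(\Sigma)$. For some $n\ge1$ we have $b^n\in\pro\Sigma$, and $b^n$ is conjugate there into the closures of two different boundary subgroups. Passing to $H_1(\Sigma;\Zh)$ shows that $b^n=1$. Edge stabilisers are torsion-free, so $b=1$. This proves the last assertion and (F2).

For (F3), it suffices that the fibres at the two ends of an edge are linearly independent in the torus group. This is immediate unless the edge passes through a minor piece. In that case the two fibres are exchanged by the reflection which the Klein bottle group induces on the torus group. They are independent because the eigenvectors of this reflection are the fibres of the two fibrations of the minor piece.
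\end{proof}

\begin{theorem}\label{JSJ}
Let $M$ and $N$ be graph manifolds with $\pro M\iso\pro N$. Then their JSJ graphs can be identified so that there are isomorphisms
\[ \Phi_v\colon\pro{M_v}\to\pro{N_v},\qquad \theta_e=\theta_{\bar e}\colon H_1(T_e;\Zh)\to H_1(T'_e;\Zh) \]
with the following properties. Each $\Phi_v$ preserves the closure of the fibre subgroup. For each edge $e$ leaving $v$, it agrees with $\theta_e$ on $\pro{T_e}$ up to conjugation in $\pro{N_v}$.
\end{theorem}
\begin{proof}
Let $\Phi\colon G\to H=\pro N$ be an isomorphism and let $v$ be a vertex of $\Gamma_M$. The Sylow $\ell$-subgroup of $Z_v$ is normal in $G_v$, and it lies in the Sylow $\ell$-subgroup $\Z_\ell^2$ of an edge group. By Corollary \ref{fix}(b), $G_v$ fixes no vertex of $\Gamma_M$ except $v$, and $\Phi(G_v)$ fixes exactly one vertex $\phi(v)$ of $\Gamma_N$. In the same way $\Phi^{-1}$ gives a map $\psi$ in the other direction. Since
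\[ G_v\le\Phi^{-1}(H_{\phi(v)})\le G_{\psi\phi(v)}, \]
we have $\psi\phi(v)=v$ and $\Phi(G_v)=H_{\phi(v)}$. By symmetry $\phi$ is a bijection, and by uniqueness it is $\Phi$-equivariant. By Corollary \ref{fix}(a), two vertices are adjacent exactly when their stabilisers share a copy of $\Z_\ell^2$. So $\phi$ is an isomorphism of graphs, and Lemma \ref{fibres} gives $\Phi(Z_v)=Z_{\phi(v)}$.

Now restore the minor vertices, as the midpoints of the edges which are inverted. The isomorphism $\phi$ extends, and it descends to the quotient graphs, which are the JSJ graphs. Restricting $\Phi$ to a vertex stabiliser and conjugating gives $\Phi_v$. At a minor vertex the closure of the fibre subgroup is the centre of $\Zh\rtimes\Zh$, so it too is preserved. Finally, the stabiliser of any edge over $e$ is abelian, so conjugation identifies it canonically with $H_1(T_e;\Zh)$. The restriction of $\Phi$ to it therefore defines a map $\theta_e$ which depends neither on the choice of this edge nor on its direction.
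\end{proof}

\section{Graph manifolds versus other 3-manifolds}\label{secOther}

In this section we prove Theorem \ref{introB}. We quote the following further results.
\begin{enumerate}[(i)]
\item 3-manifold groups are residually finite, and they are \emph{good}: they have the same cohomology with finite coefficients as their profinite completions. See \cite{AFW15}.
\item A closed aspherical 3-manifold is hyperbolic if and only if its completed group contains no $\Zh^2$. It is Seifert fibred if and only if its completed group has a non-trivial procyclic normal subgroup \cite[Theorems A and B]{WZ17}.
\item For all but finitely many slopes on a given cusp of a finite volume hyperbolic 3-manifold, filling that cusp gives a hyperbolic manifold in which the core curve is a geodesic \cite[Section 5.8]{Thu80}.
\item In a finitely generated subring of $\mathbb C$, the equation $y+z=1$ has only finitely many solutions in units \cite{Lan60}.
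\end{enumerate}

For any closed aspherical non-geometric $N$, we may construct $\Gamma_N$ as in Section \ref{secJSJ}. Put $Z_x=1$ at the hyperbolic vertices $x$. The proof of Lemma \ref{fibres} and the next lemma show that we again have a fibre system. The lemma is a special case of \cite[Lemma 4.5]{WZ17} and of \cite[Lemma 6.6]{Wil18}. We give a short proof by reduction modulo a prime, in the manner of Hamilton \cite{Ham01}.

\begin{lem}\label{cusps}
A subgroup isomorphic to $\Z_\ell$ fixes at most one edge at a hyperbolic vertex of $\Gamma_N$.
\end{lem}
\begin{proof}
Suppose that it fixes two. Take a finite regular cover $L$ of the hyperbolic piece such that the two edges lie in different orbits of $\pro L$. These orbits correspond to different cusps of $L$, with groups $P_1$ and $P_2$. We obtain a non-trivial pro-$\ell$ element $a\in\widehat P_1$ which is conjugate in $\pro L$ into $\widehat P_2$.

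Choose a basis $s,t$ of $P_1$ such that (iii) applies to the slope $s$ and $a=s^\beta t^\alpha$ with $0\neq\alpha\in\Z_\ell$. The last condition excludes at most one slope. Choose $k$ with $\ell^k\nmid\alpha$. The holonomy of the filled manifold gives a map $\pi_1L\to\mathrm{PSL}_2(\Lambda)$, for a finitely generated ring $\Lambda\subset\mathbb C$. It kills $s$ and is parabolic on $P_2$, and we may assume that it sends $t$ to $\pm\operatorname{diag}(\eta,\eta^{-1})$ with $|\eta|\ne1$.

Enlarge $\Lambda$ so that $\ell$ and $1-\eta^{\ell^k}$ are units. By (iv), some $1-\eta^{\ell^n}$ lies in a maximal ideal $\mathfrak p$. The field $\Lambda/\mathfrak p$ is finite, of characteristic $p\ne\ell$, and in it the order of $\eta$ is a power of $\ell$ greater than $\ell^k$. So $a$ survives in $\mathrm{PSL}_2(\Lambda/\mathfrak p)$. But the image of $P_2$ is a $p$-group, so $a$ dies there.
\end{proof}

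\begin{proof}[Proof of Theorem \ref{introB}]
Identify both completions with $G$. By (i), $G$ and $\pi_1N$ are torsion-free, and every finite index subgroup of $\pi_1N$ has $H^3(-;\F_2)\iso\F_2$. Hence some prime summand $N_1$ of $N$ is closed and aspherical. Write $\pi_1N=\pi_1N_1*D$. If $D$ had a finite quotient of order $n>1$, the corresponding subgroup of $\pi_1N$ would have $n$ free factors isomorphic to $\pi_1N_1$, and its third cohomology would be too large. So $D=1$, and we may replace $N$ by $N_1$. By (ii), $N$ is neither hyperbolic nor Seifert fibred. It is not a Sol manifold, as $G$ is not virtually soluble. It remains to show that $\Gamma_N$ has no hyperbolic vertex.

As in Theorem \ref{JSJ}, the stabiliser of each vertex $v$ of $\Gamma_M$ fixes a unique vertex $\phi(v)$ of $\Gamma_N$. The map $\phi$ is equivariant, hence continuous. The reverse argument applies to the Seifert vertices of $\Gamma_N$. It shows that each of them is in the image of $\phi$, and that $G_v=G_{\phi(v)}$ whenever $\phi(v)$ is Seifert.

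Let $A_v$ be the Sylow $\ell$-subgroup of $Z_v$. Call $v$ \emph{visible} if some non-trivial $A\le A_v$ fixes an edge of $\Gamma_N$. We make three observations.
\begin{itemize}
\item \emph{If $v$ is visible, then $\phi(v)$ is Seifert.} By Proposition \ref{star}, $A$ fixes an edge at $\phi(v)$. If $\phi(v)$ were hyperbolic, this edge would be unique. It would then be stabilised by $G_v$, which normalises $A$ but is not virtually abelian.
\item \emph{A neighbour $w$ of a visible vertex $v$ is visible.} We have $\phi(w)\ne\phi(v)$, since otherwise $G_w\le G_{\phi(v)}=G_v$. The group $A_w$ fixes both of these vertices, so it fixes an edge by Proposition \ref{star}.
\item \emph{Some vertex is visible.} An edge of $\Gamma_N$ is fixed by some $S\iso\Z_\ell^2$, and $S$ fixes a vertex $v$ of $\Gamma_M$. The group $G_v/Z_v$ is virtually free profinite and so contains no $\Z_\ell^2$. Hence $S\cap A_v\ne1$.
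\end{itemize}
Visibility is $G$-invariant and $G\backslash\Gamma_M$ is connected, so every vertex is visible. By Corollary \ref{fix}(a), $\phi$ takes adjacent vertices to adjacent Seifert vertices.

Suppose that $\Gamma_N$ has a hyperbolic vertex. Then some edge $e$ joins a hyperbolic vertex $x$ to a Seifert vertex $y$. Pick $g\in G_x$ with $ge\ne e$. By Lemma \ref{exact} there is a locally constant function $f$ on the vertices of $\Gamma_N$ such that $\delta f(e)\neq\delta f(ge)$, while $\delta f$ vanishes on the clopen set of edges with two Seifert ends. The first property says that $f(y)\ne f(gy)$. The second says that $\delta(f\circ\phi)=0$, so that $f\circ\phi$ is constant. As $y$ and $gy$ lie in the image of $\phi$, this is a contradiction.
\end{proof}

\section{The classification}\label{secClass}

We can now give the precise form of the main theorem.

\begin{theorem}\label{main}
Let $M$ and $N$ be graph manifolds which are not homeomorphic, and fix a marking of $M$. Then $\pro M\iso\pro N$ if and only if the JSJ graph $X$ of $M$ is bipartite, with parts $R$ and $B$ say, and there are a marking of $N$, a matching and a unit $\kappa\in\Zx$ such that for all vertices $v$ and all $j\in J_v$:
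\begin{enumerate}[(a)]
\item $p'_j=p_j$;
\item $\tau_v=\tau'_v=0$;
\item $q'_j\equiv\kappa q_j\pmod{p_j}$ if $v\in R$, and $q'_j\equiv\kappa^{-1}q_j\pmod{p_j}$ if $v\in B$.
\end{enumerate}
\end{theorem}

\begin{rmk}
This is \cite[Theorem 10.9]{Wil18}, with the homeomorphic case set aside explicitly as in \cite{Wil19}. For an edge $e$, the pair $(p_e,q_e)$ is written there as $(\gamma(e),-\delta(e))$. For the exceptional fibres, (a) and (c) say that $(M_v,N_v)$ is a Hempel pair of scale factor $\kappa^{\pm1}$. That theorem allows a sign on each edge meeting a piece with non-orientable base. Here these signs are absorbed by the free choice of fibre orientations on the boundary of such a piece.
\end{rmk}

\subsection{Necessity}

Suppose that $\pro M\iso\pro N$. Take $\Phi_v$ and $\theta_e$ from Theorem \ref{JSJ}, and begin with any marking of $N$.

\begin{prop}\label{local}
The identification of the JSJ graphs extends to a matching with the following property, possibly after changing fibre orientations in pieces of $N$ with non-orientable base. For each $v$ there are $\lambda_v,\mu_v\in\Zx$ and $\rho_j\in\Zh$, with $\sum_{j\in J_v}\rho_j=0$, such that
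\begin{align}
\theta_j(h_j)&=\lambda_vh'_j, & \theta_j(x_j)&=\mu_vx'_j+\rho_jh'_j && \text{if $j$ is an edge,}\label{theta}\\
p'_j&=p_j, & p_j\rho_j&=\mu_vq'_j-\lambda_vq_j && \text{if $j$ is an exceptional fibre.}\label{rho}
\end{align}
\end{prop}
\begin{proof}
We have $\Phi_v(h)=(h')^\lambda$ for a unit $\lambda$. The base is orientable exactly when the fibre is central, so the two bases are both orientable or both not.

Suppose first that they are orientable. For an edge $j$, the element $\Phi_v(x_j)$ is conjugate to
\begin{equation}\label{conj}
(x'_j)^{\mu_j}(h')^{\rho_j}
\end{equation}
for some unit $\mu_j$ and some $\rho_j\in\Zh$. The map $\Phi_v$ induces an isomorphism $\widehat\Delta\to\widehat{\Delta'}$ of the completed orbifold groups. Now $\Delta$ is the free product of a free group and the cyclic groups $\langle x_j\rangle$ of order $p_j$, for $j$ exceptional. By Theorem \ref{HR}, these cyclic groups represent the conjugacy classes of maximal finite subgroups of $\widehat\Delta$. They represent distinct classes, as one sees by retracting onto them. So the exceptional fibres correspond, with $p'_j=p_j$, and $\Phi_v(x_j)$ is conjugate to an element \eqref{conj} for exceptional $j$ too. For these $j$ we may change $\mu_j$ by any multiple of $p_j$, at the cost of changing $\rho_j$. Comparing the ranks of $H_1(\Delta)$ and $H_1(\Delta')$ shows that the genera are equal.

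The group $H_1(\Delta';\Zh)$ is the quotient of
\[ \Zh^{2g}\ \oplus\bigoplus_{j\text{ an edge}}\Zh\,x'_j\ \oplus\bigoplus_{j\text{ exceptional}}(\Z/p_j)\,x'_j \]
by the multiples of $\sum x'_j$. In it the image of relation \eqref{pres} reads $\sum\mu_jx'_j=0$. So we may take all the $\mu_j$ equal to one element $\mu$. This is a unit, since at least one $j$ is an edge.

Next apply $\Phi_v$ to the relations $\sum x_j=0$ and, for exceptional $j$, $p_jx_j+q_jh=0$. In $H_1(N_v;\Zh)$ they become
\[ \Big(\sum\rho_j\Big)h'=0,\qquad (p_j\rho_j+\lambda q_j-\mu q'_j)\,h'=0 . \]
As $N_v$ has boundary, $h'$ has infinite order in $H_1(N_v)$. So the coefficients vanish, which proves the orientable case.

If the bases are non-orientable, apply that case to the double covers defined by the centralisers of the fibres, which $\Phi_v$ respects. Lift the orientations and sections, and orient the fibres of the covers. Each $T_j$ has two lifts, with bases $(h_j,x_j)$ and $(-h_j,-x_j)$. In particular both lifts of an exceptional fibre have invariants $(p_j,q_j)$. The deck involutions are induced by conjugation, so the correspondence of boundary tori and exceptional fibres commutes with them. It therefore descends to $M_v$ and $N_v$, whose bases have equal genus because their covers do.

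For each edge $j$, choose the fibre orientation on $T'_j$ so that the lift with basis $(h_j,x_j)$ corresponds to the lift with basis $(h'_j,x'_j)$. On both lifts the induced map then has the same matrix as $\theta_j$. So \eqref{theta} and \eqref{rho} descend, and the two lifts of any $j\in J_v$ have the same $\rho_j$. Hence $2\sum\rho_j=0$, and $\sum\rho_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, `only if']
Let $e$ be an edge from $v$ to $w$. Since $m_e=h_{\bar e}$ and $\theta_e=\theta_{\bar e}$, we have $\theta_e(m_e)=\lambda_wm'_e$. By \eqref{theta} this says that
\begin{equation}\label{edge}
p_e\mu_v=\lambda_wp'_e,\qquad p_e\rho_e=\lambda_wq'_e-\lambda_vq_e .
\end{equation}
Apply Lemma \ref{units} to the first equation, for both $e$ and $\bar e$. We get a sign $\epsilon_e$ with
\[ p'_e=\epsilon_ep_e,\qquad (\lambda_w,\mu_w)=\epsilon_e(\mu_v,\lambda_v). \]
Two changes of marking preserve the conclusions of Proposition \ref{local}. Reversing all the fibre orientations in $N_v$ negates both $\lambda_v$ and $\mu_v$. Reversing the orientation of $N$ negates every $\mu_v$ and no $\lambda_v$.

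Let $(\lambda,\mu)$ be the pair at one chosen vertex. If $\lambda=\pm\mu$, orient $N$ so that $\lambda=\mu$. Every pair is then $\pm(\lambda,\lambda)$. If $\lambda\neq\pm\mu$, then $X$ is bipartite: one part $R$ consists of the vertices with pair $\pm(\lambda,\mu)$, and the other part $B$ of those with pair $\pm(\mu,\lambda)$. In either case, reverse fibres so as to remove all the signs $\pm$. Then every $\epsilon_e$ is $1$, and \eqref{edge} shows that \eqref{rho} holds for edges as well. Together with $\sum\rho_j=0$ this gives
\[ p'_j=p_j,\qquad \mu_vq'_j\equiv\lambda_vq_j\pmod{p_j},\qquad \mu_v\tau'_v=\lambda_v\tau_v , \]
the last equation holding in $\Q\otimes\Zh$.

If $\lambda=\mu$, then $M$ and $N$ are homeomorphic by Lemma \ref{homeo}. So $\lambda\ne\pm\mu$, and $X$ is bipartite. Lemma \ref{units} now forces $\tau_v=\tau'_v=0$, and (a)--(c) hold with $\kappa=\lambda/\mu$.
\end{proof}

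\subsection{Sufficiency}

\begin{lem}\label{classalg}
Let $K$ be a finite group and let $\mu\in\Zx$. The linear map $\sigma$ of $\Q K$ with $\sigma(y)=y^\mu$ for $y\in K$ restricts to a ring automorphism of the centre of $\Q K$. It fixes the central element $\sum_{a,b\in K}[a,b]$.
\end{lem}
\begin{proof}
The map $\sigma$ permutes the class sums. Let $\gamma$ be the automorphism of the $|K|$th cyclotomic field which raises $|K|$th roots of unity to the power $\mu$. For an irreducible character $\chi$ we have $\chi(y^\mu)=\gamma(\chi(y))$. So the central character $\omega=\chi/\chi(1)$ satisfies $\omega\circ\sigma=\gamma\circ\omega$. The central characters are multiplicative on the centre and separate its points, so $\sigma$ is multiplicative there.

For a conjugacy class $D$, write $[D]$ for its sum. Then
\[ \sum_{a,b\in K}[a,b]=\sum_D\frac{|K|}{|D|}\,[D]\,[D^{-1}], \]
and $\sigma$ permutes the terms on the right.
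\end{proof}

Assume conditions (a)--(c). Put $(\lambda_v,\mu_v)=(\kappa,1)$ for $v\in R$ and $(\lambda_v,\mu_v)=(1,\kappa)$ for $v\in B$. For every $j\in J_v$, let
\[ \rho_j=(\mu_vq'_j-\lambda_vq_j)/p_j . \]
Then $\rho_j\in\Zh$ by (c), and $\sum_{j\in J_v}\rho_j=0$ by (a) and (b). For every $j$, edge or not, define an isomorphism $\theta_j\colon H_1(T_j;\Zh)\to H_1(T'_j;\Zh)$ by the formulae \eqref{theta}. It satisfies $\theta_j(m_j)=\mu_vm'_j$. If $e$ is an edge from $v$ to $w$, then $\mu_v=\lambda_w$ and $\mu_w=\lambda_v$. So $\theta_e$ and $\theta_{\bar e}$ agree on the two fibres, and therefore $\theta_e=\theta_{\bar e}$.

Fix a finite group $Q$. Composition with $\theta_j$ is a bijection
\[ \theta_j^*\colon\Hom(\pi_1T'_j,Q)\to\Hom(\pi_1T_j,Q), \]
and it commutes with conjugation by $Q$.

\begin{lem}\label{count}
Fix a vertex $v$. For each $j\in J_v$ let $C'_j\subseteq\Hom(\pi_1T'_j,Q)$ be invariant under conjugation, and put $C_j=\theta_j^*C'_j$. Then the number of homomorphisms $\pi_1M_v^\circ\to Q$ which restrict to an element of $C_j$ on each $T_j$ equals the number of homomorphisms $\pi_1N_v^\circ\to Q$ which restrict to an element of $C'_j$ on each $T'_j$.
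\end{lem}
\begin{proof}
Write $\lambda=\lambda_v$ and $\mu=\mu_v$. The map $k\mapsto k^\lambda$ permutes $Q$. So we may fix $k\in Q$ and compare the homomorphisms with $h'\mapsto k$ to those with $h\mapsto k^\lambda$. The elements $k$ and $k^\lambda$ generate the same subgroup. They therefore have the same centraliser $K$, and are inverted by the same set $I\subseteq Q$. According as $\Sigma_v$ is orientable or not, put
\[ W=\Big(\sum_{a,b\in K}[a,b]\Big)^g\qquad\text{or}\qquad W=\Big(\sum_{u\in I}u^2\Big)^g . \]
This element is central in $\Q K$ and is fixed by the map $\sigma$ of Lemma \ref{classalg}. In the second case this is because $\mu$ is odd, so that $u\mapsto u^\mu$ permutes $I$.

Let $D_j$ be the sum of those $y\in K$ for which $(h',x'_j)\mapsto(k,y)$ belongs to $C'_j$. It is central in $\Q K$. By \eqref{pres}, the count for $N$ is the coefficient of $1$ in $D_1\cdots D_nW$. The bijection $\theta_j^*$ takes $(k,y)$ to $(k^\lambda,y^\mu k^{\rho_j})$. So the count for $M$ is the coefficient of $1$ in
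\[ \sigma(D_1)k^{\rho_1}\cdots\sigma(D_n)k^{\rho_n}\,W=\sigma(D_1\cdots D_nW). \]
Here we used Lemma \ref{classalg}, the centrality of $k$ in $K$, and $\sum\rho_j=0$. Finally, $\sigma$ does not change the coefficient of $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, `if']
Let $C=(C_e)$ range over the choices of one conjugation orbit in $\Hom(\pi_1T_e,Q)$ for each JSJ torus. Let $n_v(C)$ be the number of homomorphisms $\pi_1M_v\to Q$ which restrict into the chosen orbit on each boundary torus. If $X$ has $r$ vertices, then
\begin{equation}\label{glue}
|Q|^{r-1}\,|\Hom(\pi_1M,Q)|=\sum_C\ \prod_v n_v(C)\prod_{\{e,\bar e\}}\frac{|Q|}{|C_e|}.
\end{equation}
To see this, consider the group generated by the vertex groups and one stable letter for every JSJ torus, with the usual edge relations. It is the free product of $\pi_1M$ and a free group of rank $r-1$, so the left side counts its homomorphisms to $Q$. Given homomorphisms on the vertex groups, a stable letter has $|Q|/|C_e|$ possible images if the two restrictions to its torus lie in a common orbit $C_e$, and none otherwise. So the right side counts the same homomorphisms.

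The maps $\theta_e^*=\theta_{\bar e}^*$ give a bijection $C'\mapsto C$ between the terms of \eqref{glue} for $N$ and for $M$, with $|C_e|=|C'_e|$. For exceptional $j$, let $C'_j$ consist of the homomorphisms which kill $m'_j$. Since $\theta_j(m_j)=\mu_vm'_j$, the set $C_j=\theta_j^*C'_j$ consists of those which kill $m_j$. Lemma \ref{count} now gives $n_v(C)=n'_v(C')$. So the two sums agree term by term, and $|\Hom(\pi_1M,Q)|=|\Hom(\pi_1N,Q)|$. As $Q$ was arbitrary, Theorem \ref{DFPR} gives $\pro M\iso\pro N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introA}]
The first assertion is part of Theorem \ref{JSJ}. If $X$ is not bipartite, then $M$ is profinitely rigid by Theorems \ref{introB} and \ref{main}. If $X$ is bipartite, the required system is (a)--(c) of Theorem \ref{main}. These conditions do not depend on the sections, and they involve $\kappa$ only modulo the least common multiple $P$ of the $|p_j|$. By Lemma \ref{homeo}, $M$ and this residue determine $N$. So there are at most $|(\Z/P)^\times|$ possibilities for $N$.
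\end{proof}

\end{document}
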